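# A short proof of compactness and the degree formula for prescribed Webster curvature in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Afeltra's compactness theorem and degree formula for the prescribed Webster curvature equation on CR three-manifolds of positive Yamabe class. The analysis consists of one Pohozaev computation and one decay estimate, started at the global maximum. The degree is then found by homotopies alone. We use no isolated simple blow-up theory, subcritical approximation, nondegeneracy of bubbles or Lyapunov–Schmidt reduction. Degenerate isolated critical points are allowed.

## 1. Introduction

Let $(M,J,\theta)$ be a closed, connected, strictly pseudoconvex pseudohermitian three-manifold of positive CR Yamabe class, so that $L=-4\Delta_b+R_\theta$ is positive definite. The form $u^2\theta$ has Webster curvature $K$ exactly when

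$$Lu=Ku^3,\qquad u>0. \tag{1}$$

All integrals are taken with respect to $\frac1{16}\theta\wedge d\theta$, and $G$ is the kernel of $L^{-1}$. If $\theta$ is normal at $p$ in the sense of Jerison and Lee, then in CR normal coordinates [CMY]

$$G(\cdot,p)=\frac1{2\pi\rho^2}+A_p+o(1),\qquad \rho^4=|z|^4+t^2. \tag{2}$$

Let $K>0$ be smooth with isolated critical points. A change of contact form does not affect the problem, so we take $\theta$ normal at each critical point. For nonempty $S\subset\operatorname{Crit}K$, let $\mu(S)$ be the least eigenvalue of the matrix $Q(S)$ with entries

$$Q_{pp}=-\frac{\Delta_bK(p)}{K(p)}-32A_p,\qquad Q_{pq}=-32\,G(p,q)\quad(p\ne q). \tag{3}$$

Let $\iota(p)$ be the local Brouwer degree of the full gradient $\nabla K$ at $p$. At a nondegenerate critical point, $\iota(p)=(-1)^{\operatorname{ind}(K,p)}$.

**Theorem.** *Suppose that $\mu(S)\neq0$ for every nonempty $S\subset\operatorname{Crit}K$.*

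*(a) The solutions of (1) form a compact set in every $C^k(M)$ and have a uniform positive lower bound.*

*(b) Let $\Omega_C=\{u:\|u\|_{\Gamma^{2,\alpha}}<C,\ u>1/C\}$ contain all solutions, where $\Gamma^{2,\alpha}$ is the Folland–Stein Hölder space. Then*

$$\deg\big(u-L^{-1}(Ku^3),\Omega_C,0\big)=-1-\sum_{S:\ \mu(S)>0}\ \prod_{p\in S}\iota(p).$$

*In particular, (1) has a solution if this number is not zero.*

### Previous results

Parts (a) and (b) are Theorems 1.1 and 1.2 of Afeltra [A2]. Three comments relate the statements.

* The matrix in [A2] is $K(p)^{-1/2}Q_{pq}K(q)^{-1/2}$, whose least eigenvalue has the sign of $\mu(S)$. The hypotheses there are that all $Q_{pp}\ne0$, and that $\mu(S)\neq0$ when the diagonal of $Q(S)$ is positive. They are equivalent to ours, since $\mu(S)=0$ forces a nonnegative diagonal.
* We use the normalization of [CMY], for which the constant in (3) is 32, as Lemma 2 shows. In [A2], (2) is quoted with $1/4\pi$ in place of $1/2\pi$. With that normalization the constant should read 64.
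* The formula in [A2] has the weights $(-1)^{\operatorname{ind}(K,p)}$, and its proof assumes that $K$ is Morse. At degenerate points the correct weight is $\iota(p)$. For example, a birth–death point has weight zero.

Existence results for spherical CR manifolds were obtained earlier by Gamara [Ga] and by Chtioui, Ould Ahmedou and Yacoub [CAY]. The Riemannian models are [Li] and [BCCH].

To my knowledge, [A2] contains the only previous proof for general $M$. Its compactness part rests on the theory of isolated simple blow-up points developed in [A1]. Its degree part uses subcritical exponents, a subcritical Liouville theorem, nondegeneracy of the bubble, and a multi-bubble Lyapunov–Schmidt reduction with expansions in every parameter. Recently Qiang, Tang and Wang [QTW1, QTW2] treated standard spheres of all dimensions under flatness conditions. They also use isolated simple blow-up points and a finite-dimensional reduction.

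### What is new

Apart from the extension of (b) to degenerate critical points, the contribution is the proof. It uses no result of [A1] or [A2], and it replaces the machinery above by three steps.

1. We prove sharp decay only at peaks comparable to the global maximum, where a short absorption argument suffices. This gives $\int u^3\le C/\max u$, which bounds the number of peaks and excludes all lower ones.
2. We keep the critical exponent and perturb (1) to $u=\tau+L^{-1}(Ku^3)$. The total degree is then zero, and the masses of the bubbles solve a linear system with matrix $Q(S)$.
3. We never construct bubbling solutions. Homotopies show that their index at $S$ is $\prod_{p\in S}\nu\,\iota(p)$ for a universal integer $\nu$. The Kazdan–Warner obstruction on the sphere forces $\nu=1$.

Several devices are borrowed. The use of the Pohozaev identity to control the regular part of a blow-up limit, and the weighted maximum in Lemma 3, go back to Schoen. Stopping at the first radius where a bubble estimate fails is in the spirit of Druet [D]. For blow-up analysis in integral form, see [JLX]. Adding a positive source is classical in fixed point theory on cones [FLN]. The positive eigenvector argument appears in [BCCH, Li].

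## 2. Tools

On the Heisenberg group $\mathbb H$ we use coordinates $(z,t)$ with $z=x_1+ix_2$, the product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\bar z')$, and the dilations $\delta_r(z,t)=(rz,r^2t)$. The flat structure $(J_0,\theta_0)$ has $\theta_0=dt+2x_1dx_2-2x_2dx_1$, measure $\frac14dx_1dx_2dt$, and

$$L_0=-(\partial_1+2x_2\partial_t)^2-(\partial_2-2x_1\partial_t)^2.$$

The fundamental solution of $L_0$ is $\Phi=1/(2\pi\rho^2)$. We write $\Phi*F(x)=\int\Phi(y^{-1}x)F(y)\,dy$ and $B_r=\{\rho<r\}$.

Let $d$ be the Carnot–Carathéodory distance on $M$, with balls $B(x,r)$. For a point or a finite set $a$, put

$$\omega_{a,\varepsilon}(x)=\frac{\varepsilon}{\varepsilon^2+d(x,a)^2}.$$

We pass to subsequences without comment. The following are the facts we use.

**(T1) Regularity and rescaling.** Bounded solutions of $Lu=Ku^3+f$ satisfy interior $C^k$ estimates for every $k$. These are uniform when the structure, $K$ and $f$ range over $C^\infty$-compact sets [FS, JL1].

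By Darboux's theorem, each point $p$ is the origin of a chart in which $\theta=\theta_0$ and $J(p)=J_0$. In this chart $d(x,y)\asymp\rho(y^{-1}x)$. To *zoom by $r$ at $a$* means to replace $\theta,d,G,u$ by $r^{-2}\theta,\ d/r,\ r^2G,\ ru$ and to use the chart $x\mapsto a\,\delta_rx$. As $a\to p$ and $r\to0$, the zoomed structures converge smoothly on compact sets to the flat one.

**(T2) Normal coordinates** ([JL2]; [CMY, §2.1 and Appendix]). For each point $a$ there is a form $\phi_a^2\theta$, normal at $a$, with $\phi_a(a)=1$ and $\nabla\phi_a(a)=0$. In its normal coordinates $\rho\asymp d(a,\cdot)$, and the structure zoomed by $r$ at the origin differs from the flat one by $O(r^4)$ in $C^\infty_{\rm loc}$. The construction solves finitely many linear equations and an ODE, so it depends continuously on $a$ and $J$, up to a rotation of $z$. It gives $\phi_a\equiv1$ if $\theta$ is already normal at $a$.

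**(T3) The Green function.** $G$ is smooth off the diagonal and $0<G\le Cd^{-2}$ [FS, SC]. It follows that, in a Darboux chart,

$$G(x,y)/\Phi(y^{-1}x)\to1\quad\text{as }x,y\to p. \tag{4}$$

Indeed, every zoomed limit of $G(\cdot,y)$ is a fundamental solution of $L_0$ vanishing at infinity, and so equals $\Phi$. In particular $G\asymp d^{-2}$ on $M$. Since $|B(x,r)|\le Cr^4$, splitting the integral at the best radius gives the scale-invariant bound

$$\int G(x,y)|F(y)|\,dy\le C\|F\|_\infty^{1/2}\|F\|_1^{1/2}. \tag{5}$$

**(T4) The Liouville theorem** [CLMR, Theorem 1.1]. Put $U=((1+|z|^2)^2+t^2)^{-1/2}$. For a constant $\kappa>0$, every nonzero nonnegative solution of $L_0v=\kappa v^3$ on $\mathbb H$ is a *bubble*: a left translate of a *centred bubble* $2\kappa^{-1/2}\lambda^{-1}U\circ\delta_{1/\lambda}$. This theorem is also the starting point of [A1, A2].

We have $\int U^3=\pi/2$ and $\int|z|^2U^4=\pi^2/16$. So a centred bubble is determined by $\kappa$ and its *mass* $m=\kappa\int v^3=4\pi\lambda\kappa^{-1/2}$, and

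$$\max v=\frac{8\pi}{\kappa m},\qquad \int|z|^2v^4=\frac{m^2}{16\kappa}. \tag{6}$$

**(T5) The fixed point index** of compact maps is additive, homotopy invariant, multiplicative on products, and commutative [GD]. Commutativity means that $AB$ and $BA$ have the same index on corresponding isolated compact sets of fixed points.

## 3. The balancing condition

Let $V$ be one of the generators of left translations and dilations:

$$V_1=\partial_1-2x_2\partial_t,\quad V_2=\partial_2+2x_1\partial_t,\quad \partial_t,\quad \Xi=x_1\partial_1+x_2\partial_2+2t\partial_t.$$

The first three are divergence free, and $\operatorname{div}\Xi=4$.

**Lemma 1.** *Let $k,v$ be smooth on $\mathbb H$, with $|k|+|Vk|\le C$ and $|v|+|Vv|\le CU$. If $v=\Phi*(kv^3)+\beta$, then*

$$\int(Vk)\,v^4=\int\beta\,(4V+3\operatorname{div}V)(kv^3).$$

*Proof.* Put $F=kv^3$ and $P=4V+3\operatorname{div}V$. The quadratic form $\int F\,(\Phi*F)$ is invariant under left translations and under $F\mapsto\lambda^3F\circ\delta_\lambda$. Differentiating gives $\int(\Phi*F)\,PF=0$. Integration by parts gives $\int v\,PF=\int(Vk)v^4$. ∎

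**Lemma 2.** *Fix $\theta$, and let $J_i\to J$ and $K_i\to K>0$ smoothly near $p$. Let $a_i\to p$ and $\varepsilon_i\to0$. Suppose that, on a fixed neighbourhood of $p$,*

$$L_iu_i=K_iu_i^3+\varepsilon_if_i,\qquad 0<u_i\le C\omega_{a_i,\varepsilon_i},\qquad u_i(a_i)\ge\frac1{C\varepsilon_i},$$

*with $f_i$ bounded in $C^\infty$. Then $\nabla K(p)=0$, and along a subsequence the following hold.*

*(i) After moving $a_i$ by $O(\varepsilon_i)$, the zooms of $u_i$ by $\varepsilon_i$ at $a_i$ converge to a centred bubble $v$, of some mass $m>0$. The densities $\varepsilon_i^{-1}K_iu_i^3$ converge to the point mass $m$ at $p$.*

*(ii) If $\theta$ is normal at $p$ for $J$, then $u_i/\varepsilon_i$ converges in a punctured neighbourhood of $p$. In normal coordinates the limit is $m\Phi+b+o(1)$, where*

$$32\,b=-m\,\frac{\Delta_bK(p)}{K(p)}.$$

*Proof.* Move $a_i$ to a maximum point of $u_i$ near $p$. The two bounds on $u_i$ show that it moves by $O(\varepsilon_i)$, so the hypotheses persist. Now (i) follows from (T1), (T4) and dominated convergence.

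Pass to the normal form and coordinates at $a_i$, replacing $u_i$ by $u_i/\phi_{a_i}$. The hypotheses and (i) remain valid. In case (ii) we have $\phi_{a_i}\to1$, so the limit of $u_i/\varepsilon_i$ is unchanged. Write $\varepsilon=\varepsilon_i$.

*Reduction to $\mathbb H$.* For $x$ near $0$ put $r=\varepsilon+\rho(x)$. On a ball of fixed size about $\delta_{1/r}x$, the function $\tilde u=r^2\varepsilon^{-1}u_i\circ\delta_r$ is bounded. By (T2) it solves

$$(L_0+O(r^4))\tilde u=(\varepsilon/r)^2(K_i\circ\delta_r)\tilde u^3+r^4f_i\circ\delta_r,$$

so its derivatives are bounded by (T1). Scaling back gives $|(L_i-L_0)u_i|\le C\varepsilon$.

Let $w_i$ be $u_i$ times a fixed cutoff equal to $1$ near $0$, and extend $K_i$ to $\mathbb H$ by another cutoff. Then $L_0w_i=K_iw_i^3+\varepsilon g_i$, where the $g_i$ are uniformly bounded and supported in a fixed compact set. Hence

$$w_i=\Phi*(K_iw_i^3)+\varepsilon b_i,\qquad b_i=\Phi*g_i.$$

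The $b_i$ are bounded and equicontinuous, so they converge locally uniformly to some $b_\infty$. Thus $w_i/\varepsilon\to m\Phi+b_\infty$ off the origin. Put $b=b_\infty(0)$.

*The identities.* Let $v_i=\varepsilon w_i\circ\delta_\varepsilon$ and $k_i=K_i\circ\delta_\varepsilon$. The derivative bounds above give $|v_i|+|Vv_i|\le CU$. Apply Lemma 1 with $\beta=\varepsilon^2b_i\circ\delta_\varepsilon$. Since $\int PF=-\operatorname{div}V\int F$, dominated convergence gives

$$\int(Vk_i)\,v_i^4=-\varepsilon^2(\operatorname{div}V)\,mb+o(\varepsilon^2). \tag{7}$$

Expand $K_i=K_i(0)+\ell_i(z)+q_i(z)+c_it+O(\rho^3)$, with $\ell_i$ linear and $q_i$ quadratic. Then

$$V_jk_i=\varepsilon\,\partial_j\ell_i+O(\varepsilon^2\rho),\qquad \partial_tk_i=\varepsilon^2c_i+O(\varepsilon^3\rho),$$

$$\Xi k_i=\varepsilon\ell_i+2\varepsilon^2(q_i+c_it)+O(\varepsilon^3\rho^3).$$

Note that $\rho^3U^4$ is integrable. For the translations, (7) gives $\ell_i=O(\varepsilon)$ and $c_i\to0$. Hence $\nabla K(p)=0$.

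For $V=\Xi$, the term $\varepsilon\ell_i$ contributes $o(\varepsilon^2)$, because $v$ is even in $z$. The average of $\lim q_i$ over rotations of $z$ is $\Delta_bK(p)|z|^2$. So (7) yields

$$2\Delta_bK(p)\int|z|^2v^4=-4mb,$$

and (6) gives (ii). ∎

## 4. Compactness

For $\tau\ge0$ consider the compact map

$$T_\tau u=\tau+\int G(\cdot,y)K(y)u_+(y)^3\,dy$$

on $C(M)$. Its nonzero fixed points are smooth and positive, and solve $L(u-\tau)=Ku^3$. They satisfy $\min u\ge\tau+C^{-1}(\min u)^3$, so

$$\tau\le\min u\le C. \tag{8}$$

In the next two statements, $u_i=T_{\tau_i}u_i$ with $\tau_i\ge0$, and $\varepsilon_i=1/\max u_i\to0$.

**Lemma 3.** *If $a_i\to p$ and $u_i(a_i)\ge1/(C\varepsilon_i)$, then along a subsequence $u_i\le\Lambda\omega_{a_i,\varepsilon_i}$ on a fixed neighbourhood of $p$, for some constant $\Lambda$.*

*Proof.* The zooms of $u_i$ by $\varepsilon_i$ at $a_i$ are bounded by $1$, so they converge to a bubble $v$, of mass $m$. Fix $\Lambda$ large in terms of $M$ and $v$.

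Suppose the assertion fails. Let $y_i$ be a point nearest to $a_i$ at which $u_i=\Lambda\omega_{a_i,\varepsilon_i}$. Then $r_i=d(a_i,y_i)\to0$. Also $r_i/\varepsilon_i\to\infty$, because $v\le CU$ and $\Lambda$ is large.

Zoom by $r_i$ at $a_i$, and rename $\varepsilon_i/r_i$ and $r_i\tau_i$ as $\varepsilon_i$ and $\tau_i$. Now $d(a_i,y_i)=1$ and $\varepsilon_i\to0$. We have $u_i\le\Lambda\omega_{a_i,\varepsilon_i}$ on $B(a_i,1)$ and $\tau_i\le u_i(y_i)\le\Lambda\varepsilon_i$. The bound $u_i\le1/\varepsilon_i$ still holds everywhere. The limit structure is flat and the limit of the zoomed $K$ is constant. So Lemma 2 applies and gives $b=0$.

Write $u_i=u_i'+u_i''$, where $u_i'=\int_{B(a_i,1/4)}G(\cdot,y)Ku_i^3\,dy$. By (4), $u_i'/\varepsilon_i\to m\Phi$ off the origin. Thus $b=0$ says that

$$\lim_{x\to0}\lim_{i\to\infty}u_i''(x)/\varepsilon_i=0.$$

Since $G\asymp d^{-2}$, we have $u_i''\ge\eta_i/C$ on $B(a_i,1)$, where

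$$\eta_i=\tau_i+\int_{d(a_i,y)\ge1/4}d(a_i,y)^{-2}u_i^3\,dy.$$

Therefore $\eta_i=o(\varepsilon_i)$.

On $B'=B(y_i,\frac12)$ put $\gamma(x)=\frac12-d(x,y_i)$ and $E_i=\sup_{B'}\gamma^2u_i$. Fix $x\in B'$ and write $\gamma=\gamma(x)$. On $B(x,\gamma/2)$ we have

$$u_i^3\le\varepsilon_i^{-1}(4E_i\gamma^{-2})^2,\qquad \int_{B(x,\gamma/2)}u_i^3\le C\eta_i.$$

By (5), this ball contributes at most $C(\eta_i/\varepsilon_i)^{1/2}E_i\gamma^{-2}$ to $u_i''(x)$. Outside it, $d(a_i,y)\le Cd(x,y)/\gamma$, so the rest of $u_i''(x)$ is at most $C\eta_i\gamma^{-2}$. Finally $u_i'(x)\le Cm\varepsilon_i$. Hence

$$E_i\le Cm\varepsilon_i+o(E_i)+o(\varepsilon_i),$$

with $C$ depending only on $M$. But $E_i\ge u_i(y_i)/4\ge\Lambda\varepsilon_i/8$. This is a contradiction for large $\Lambda$. ∎

**Proposition 4.** *Along a subsequence, $\tau_i/\varepsilon_i\to\sigma\in(0,\infty)$. Moreover, there are a set $S\subset\operatorname{Crit}K$ with $\mu(S)>0$ and points $a_i^p\to p$, for $p\in S$, such that with $a_i=\{a_i^p\}$*

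$$u_i\le C\omega_{a_i,\varepsilon_i}\ \text{ on }M,\qquad u_i(a_i^p)\ge\frac1{C\varepsilon_i}. \tag{9}$$

*Proof.* Lemma 3 at a global maximum point gives $\min u_i\le C\varepsilon_i$. Since $G$ has a positive lower bound,

$$\tau_i+\int u_i^3\le C\varepsilon_i. \tag{10}$$

So we may assume $\tau_i/\varepsilon_i\to\sigma\in[0,\infty)$.

Starting with this maximum, select points $a_i^p\to p$ successively, each with an open ball $W_p$ about $p$ on which the bound of Lemma 3 holds. Let $H_i$ be the maximum of $u_i$ outside the balls already chosen. If $\varepsilon_iH_i\not\to0$, the points attaining $H_i$ provide the next selection.

By Lemma 2(i) and (6), each selected point carries a mass $m_p\ge8\pi/\max K$, because its bubble has height at most $1$. By (10) the selection stops, at a finite set $S$. Then $\varepsilon_iH_i\to0$.

Evaluate $u_i=T_{\tau_i}u_i$ outside $\bigcup W_p$. The balls $W_p$ contribute $O(\varepsilon_i)$. Applying (5) and (10) to their complement gives

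$$H_i\le C\varepsilon_i+CH_i^{3/2}\varepsilon_i^{1/2}=C\varepsilon_i+o(H_i).$$

Thus $H_i\le C\varepsilon_i$, which proves (9).

It follows that $u_i/\varepsilon_i\to\sigma+\sum_q m_qG(\cdot,q)$ off $S$. By Lemma 2, each $p\in S$ is critical and

$$-m_p\frac{\Delta_bK(p)}{K(p)}=32\Big(\sigma+m_pA_p+\sum_{q\ne p}m_qG(p,q)\Big).$$

With $\mathbf 1=(1,\dots,1)$, this reads

$$Q(S)\,m=32\,\sigma\,\mathbf 1. \tag{11}$$

The off-diagonal entries of $Q(S)$ are negative. Taking absolute values in a minimizer of the Rayleigh quotient therefore gives an eigenvector $e\ge0$ for $\mu(S)$. By (11),

$$\mu(S)\langle e,m\rangle=32\sigma\langle e,\mathbf 1\rangle.$$

Both inner products are positive, $\sigma\ge0$, and $\mu(S)\ne0$. Hence $\mu(S)>0$ and $\sigma>0$. ∎

**Proof of Theorem (a).** An unbounded sequence of solutions of (1) would have $\sigma=0$, contrary to Proposition 4. So the solutions are uniformly bounded, and by (T1) they are precompact in every $C^k$. The inequality $\max u\le C(\max u)^3$ keeps them away from $0$. Every limit is thus a nonzero fixed point of $T_0$, hence a positive solution. Compactness and the lower bound follow. ∎

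## 5. The degree

### 5.1. The index of bubbling solutions

We first show that the solutions described by (9) have an index which is stable under deformation of the problem.

Let $X$ be $M$ or a finite disjoint union of closed balls in Darboux charts. Let $O_1,\dots,O_N$ be open sets with disjoint closures in the interior of $X$. For $s\in[0,1]$, consider CR structures $J_s$ and the maps

$$T_{s,\tau}u=\tau+\int_XG_s(\cdot,y)K_s(y)u_+(y)^3\,dy$$

on $C(X)$. Call this family *admissible* if the following hold uniformly in $s$.

1. $J_s$ and $K_s>0$ vary continuously in $C^\infty$. The kernel is continuous in $(s,x,y)$ for $x\ne y$, and $0\le G_s\le Cd^{-2}$.
2. Near each $\overline{O_k}$, fixed points solve $L_s(u-c)=K_su^3$ for a constant $c$ with $|c|\le C(\tau+\int u^3)$.
3. $K_s$ has no critical point on $\partial O_k$. For any choice of critical points $p_k\in O_k$, the form $\theta$ is normal there for $J_s$, and the matrix $Q_s$ formed from $K_s$ and $G_s$ as in (2)–(3) satisfies $C^{-1}\le Q_s\le C$.

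Condition 1 makes $T_{s,\tau}$ a compact homotopy. Let $\mathcal U_\tau(\Lambda)$ be the bounded open set of $u\in C(X)$ such that, for some points $a_k\in O_k$ and $a=\{a_k\}$,

$$|u|<\Lambda\omega_{a,\tau}\ \text{ on }X,\qquad u(a_k)>\frac1{\Lambda\tau}\ \text{ for all }k. \tag{12}$$

**Lemma 5.** *For an admissible family there is $\Lambda_0$ with the following property. For each $\Lambda$ and all sufficiently small $\tau>0$, every fixed point of any $T_{s,\tau}$ that satisfies the non-strict form of (12), with $a_k\in\overline{O_k}$, lies in $\mathcal U_\tau(\Lambda_0)$. As $\tau_i\to0$ and $s_i\to s$, the points $a_k$ accumulate only at critical points of $K_s$.*

*Proof.* Take a sequence of such fixed points with $\tau_i\to0$ and $s_i\to s$. It suffices to show that a subsequence lies in $\mathcal U_{\tau_i}(\Lambda_0)$. Below, $C$ is independent of $\Lambda$ and of the sequence.

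Apply Lemma 2 with $\varepsilon_i=\tau_i$, moving the centres as in that lemma. They converge to critical points, which lie in the open sets $O_k$. As in (11), $Q_sm=32\cdot\mathbf 1$. Since $Q_s\ge C^{-1}$, we get $m_k\le C$. Since the off-diagonal entries are nonpositive, $(Q_s)_{kk}m_k\ge32$, so $m_k\ge1/C$.

The limiting bubbles therefore lie in a compact family independent of $\Lambda$. For each fixed $R$ and large $i$, this gives $u_i\ge1/(C\tau_i)$ at the centres, and $u_i\le C\omega_{a,\tau_i}$ within distance $R\tau_i$ of them.

If $r=d(x,a)\ge R\tau_i$, split the integral for $u_i(x)$ at $B(x,r/2)$:

$$u_i(x)\le\tau_i+Cr^{-2}\int u_i^3+C_\Lambda\tau_i^3r^{-4}\le(C+C_\Lambda R^{-2})\,\tau_ir^{-2}.$$

Choose $R\ge1$ with $R^2\ge C_\Lambda$. ∎

By (T5), for $\Lambda\ge\Lambda_0$ and small $\tau$, the index of $T_{s,\tau}$ on $\mathcal U_\tau(\Lambda)$ is defined and independent of $s$, $\tau$ and $\Lambda$. We call it the *bubble index*. It does not change if $d$ is replaced by an equivalent distance.

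### 5.2. A model with one bubble

Fix a smooth cutoff $0\le\chi\le1$, supported in $B_1\subset\mathbb H$ and equal to $1$ on $B_{1/2}$. The *model problem* has $X=\overline{B_1}$, the flat structure, and the kernel

$$\Big(\Phi(y^{-1}x)-\frac1{32}\Big)\chi(y).$$

This kernel is nonnegative, since $\Phi(y^{-1}x)\ge1/(8\pi)$ on $X\times X$.

Take $N=1$ and $O\Subset B_{1/2}$. Let $f$ be smooth on $X$, with $f>0$, $\Delta_bf<f$, and no critical point on $\partial O$. The model with curvature function $f$ is admissible, with $Q=1-\Delta_bf/f$. Denote its bubble index by $I(f,O)$.

**Lemma 6.** *There is a universal integer $\nu$ such that $I(f,O)=\nu\deg(\nabla f,O,0)$.*

*Proof.* By homotopy, adding a positive constant to $f$ does not change $I$. Every smooth function satisfies the two inequalities after a large constant is added. So $I$ extends to all smooth $f$ without critical points on $\partial O$, and is invariant under homotopies of such functions. By the last assertion of Lemma 5, it is additive over disjoint neighbourhoods of the critical points, and vanishes if there are none.

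We may thus assume that $f$ is Morse, so that $I(f,O)$ is a sum of contributions from the critical points $p$. Each contribution is locally constant in the pair $(f,p)$. The pairs with a given Morse index $j$ form a connected set: deform $f$ linearly to its quadratic Taylor polynomial at $p$, then move the point and the quadratic form. So the contribution is a number $\nu_j$ depending only on $j$.

As $s$ crosses $0$, the functions $x_1^3-sx_1\pm x_2^2\pm t^2$ acquire two critical points of consecutive indices. Hence $\nu_j+\nu_{j+1}=0$ for $j=0,1,2$. Take $\nu=\nu_0$. ∎

### 5.3. Decoupling the bubbles

**Lemma 7.** *If $\mu(S)>0$, the bubble index of $T_\tau$ for small neighbourhoods $O_p$ of the points of $S$ is $\prod_{p\in S}\nu\,\iota(p)$.*

*Proof.* Let $X_p$ be the ball $\overline{B_r}$ in a Darboux chart at $p$. Let $O_p=B_{r/4}$ and $X=\bigcup X_p$. Choose $r$ so small that:

* the balls are far apart compared with $r$ and contain no other critical points;
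* $G(x,y)\ge0.9\,\Phi(y^{-1}x)$ on $X_p\times X_p$, which is possible by (4);
* $r^2\Delta_bK<K$ on $X_p$ for the flat sublaplacian.

Let $\chi_r$ equal $\chi\circ\delta_{1/r}$ on each $X_p$ and $0$ elsewhere.

*Step 1: cut off.* The kernels $G(x,y)\big(s+(1-s)\chi_r(y)\big)$ form an admissible family on $M$, with $Q_s=Q(S)$. At $s=0$ the map depends only on $u|_X$. So its fixed points correspond by restriction to those of the map on $C(X)$ with kernel $G(x,y)\chi_r(y)$.

A fixed point on $X$ satisfying (12) extends to one that is $O(\tau)$ outside $X$. The correspondence therefore preserves (12), up to the value of $\Lambda$. By commutativity the two bubble indices agree.

*Step 2: flatten and separate.* Let $\delta_s$ act on each $X_p$ in its own chart. Keep $K$ fixed, put $J_s=\delta_s^*J$, and for $x\in X_p$, $y\in X_q$ set

$$G_s(x,y)=\Big(s^2G(\delta_sx,\delta_sy)-\frac{1-s^2}{32r^2}\,1_{\{p=q\}}\Big)\chi_r(y).$$

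At $s=1$ this is the kernel obtained in Step 1. We check admissibility.

1. As $s\to0$, we have $J_s\to J_0$, and by (4) $s^2G(\delta_sx,\delta_sy)\to\Phi(y^{-1}x)1_{\{p=q\}}$. So the family extends continuously to $s=0$. The upper bound follows from (T3) and homogeneity. The kernel is nonnegative because $0.9/(8\pi)>1/32$.
2. The kernel $s^2G(\delta_sx,\delta_sy)$ is a fundamental solution of $L_s$. The subtracted term changes $u$ on $X_p$ by a constant of size $O(\int u^3)$.
3. Under $\delta_s$, the structure $(J_s,\theta)$ corresponds to $(J,s^{-2}\theta)$, so it is normal at $p$. The numbers $A_p$ and $G(p,q)$ are multiplied by $s^2$. The number $\Delta_bK(p)$ is unchanged, since $p$ is critical and $J_s(p)=J_0$. Hence
$$Q_s=s^2Q(S)+(1-s^2)\operatorname{diag}\Big(r^{-2}-\frac{\Delta_bK(p)}{K(p)}\Big),$$
which is uniformly positive definite.

At $s=0$, both the map and the set $\mathcal U_\tau(\Lambda)$ are products over $p\in S$. After zooming by $r$, each factor is the model problem with $f=K\circ\delta_r$. The product formula and Lemma 6 finish the proof. ∎

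### 5.4. Proof of Theorem (b)

Let $D$ be the degree in (b). On positive functions, $T_0$ is compact from $C(M)$ to $\Gamma^{1,\alpha}$ and from $\Gamma^{1,\alpha}$ to $\Gamma^{2,\alpha}$. By commutativity, $D$ is the index in $C(M)$ of the nonzero fixed points of $T_0$. The fixed point $0$ has index $1$, because $T_0'(0)=0$.

Fix an open ball $\mathcal B\subset C(M)$ containing all fixed points of $T_0$. For small $\tau$, the map $T_\tau$ has index $1+D$ on $\mathcal B$.

For every $\tau>0$, the total index of $T_\tau$ is $0$. Indeed, by Proposition 4 the fixed points of $T_{\tau'}$ are bounded uniformly for $\tau'\ge\tau$, and by (8) there are none for large $\tau'$.

As $\tau\to0$, the fixed points outside $\mathcal B$ blow up, since a bounded sequence of them would accumulate at a fixed point of $T_0$. By Proposition 4 and Lemma 5, for small $\tau$ they lie in the sets $\mathcal U_\tau(\Lambda_0)$ associated with those $S$ for which $\mu(S)>0$. These sets are disjoint from one another and from $\mathcal B$. Additivity and Lemma 7 give

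$$0=1+D+\sum_{S:\ \mu(S)>0}\nu^{|S|}\prod_{p\in S}\iota(p). \tag{13}$$

Since $\nu$ is universal, one example determines it. Take the standard sphere $S^3\subset\mathbb C^2$ and $K=2+\operatorname{Re}\zeta_2$. In Cayley coordinates, $\zeta_2=(1-w)/(1+w)$ with $w=|z|^2-it$. Hence

$$\Xi K=\operatorname{Re}(\zeta_2^2)-1<0$$

away from the two poles. A solution of (1) would give a positive solution of $v=\Phi*(Kv^3)$ on $\mathbb H$, with $v/U$ smooth on $S^3$. This contradicts Lemma 1 with $V=\Xi$ and $\beta=0$, which is the Kazdan–Warner obstruction of [Ch]. So $D=0$.

The critical points of $K$ are the poles. Choose a contact form that agrees near each pole with the flat Cayley form centred there. Then $A_p=0$ at both poles. Near the maximum, $K=3-2|z|^2+O(\rho^4)$, so $\Delta_bK=-2$ there. By symmetry, $\Delta_bK=2$ at the minimum.

Thus $\mu(S)>0$ when $S$ consists of the maximum alone, and $\mu(S)<0$ for the other two sets. At the maximum $\iota=-1$, so (13) reads $0=1-\nu$. Therefore $\nu=1$, and (13) is the formula in (b). ∎
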